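# Stochastic shear thickening fluids: Almost sure convergence of the Galerkin approximation at the optimal rate and the enstrophy balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an incompressible power law fluid with exponent $p$ on the $d$-dimensional torus, driven by additive colored noise. Yoshida proved that its Galerkin approximation converges in probability, in norms strictly weaker than that of $C_tH^1\cap L^2_tH^2$, when $1+\frac d2\le p<\frac{2d}{d-2}$. For every $d\ge2$ and every $p\ge\max\{1+\frac{2d}{d+2},\frac d2\}$, we prove almost sure convergence in $C_tH^1\cap L^2_tH^2$ itself, with the optimal rate $o(1/n)$ in the energy norm. For smoother data, the condition $p\ge\frac d2$ is relaxed to $p>\frac d2-1$. This covers all $p\ge1+\frac{2d}{d+2}$ up to dimension seven. We also obtain pathwise uniqueness and the pathwise enstrophy balance.

## 1. Introduction

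Let an incompressible fluid occupy the torus $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, $d\ge2$. For a velocity field $v$, the rate of strain and the extra stress are
$$e(v)=\tfrac12(\nabla v+\nabla v^{T}),\qquad \tau(v)=2\nu(1+|e(v)|^2)^{(p-2)/2}e(v),$$
where $\nu>0$. Under a random force, the velocity $X$ and the pressure $\Pi$ obey
$$\operatorname{div}X_t=0,\qquad \partial_tX_t+(X_t\cdot\nabla)X_t=-\nabla\Pi_t+\operatorname{div}\tau(X_t)+\partial_tW_t,\qquad X_0=\xi. \tag{1.1}$$
Throughout the paper we assume
$$p\ge p_c:=1+\frac{2d}{d+2}. \tag{1.2}$$
In this range the convective term belongs to the dual of the energy space. Note that $p_c\ge2$.

The following is known about (1.1).

- Terasawa and Yoshida [15] constructed weak solutions and proved pathwise uniqueness for $p\ge1+\frac d2$. That range is also covered by the theory of locally monotone operators [12, Section 5.1].
- Yoshida [17, Theorem 2.1] considered $H^1$ data and noise, with $d=2,3,4$ and $1+\frac d2\le p<\frac{2d}{d-2}$. He proved that the Galerkin approximation converges in probability in $C_tH^\alpha$ for all $\alpha<1$ and in $L^2_tH^{1+\alpha}$ for certain $\alpha<1$. It also converges in the mean in $L^{\tilde p}_tW^{1,\tilde p}$ for $\tilde p<p$.
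- Lü and Zhu [13, Theorem 1.4] proved strong existence and uniqueness for $d=3$, $p\ge\frac{11}5$ and $H^1$ data and noise. They extended the deterministic result [14, Chapter 5, Theorem 4.37]; see [6] for bounded domains. For $d\ge 3$ and $p<p_c$, they showed nonuniqueness in a class larger than the energy class.
- Error estimates for finite elements are available for stochastic $p$-Laplace and $p$-Stokes systems [4, 11], which have no convective term, and for the 2D stochastic Navier–Stokes equation [3].

We improve Yoshida's theorem in three respects.

The first is the mode of convergence. We reach the endpoints $\alpha=1$ and $\tilde p=p$, and we replace convergence in probability by almost sure convergence of the whole sequence.

The second is the rate. Almost surely, the error in the energy norm is $o(1/n)$. This cannot be improved for $H^1$ data.

The third is the range of $p$ and $d$:

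| $d$ | [17] | here, $H^1$ data | here, smoother data |
|---|---|---|---|
| $2$ | $[2,\infty)$ | $[2,\infty)$ | $[2,\infty)$ |
| $3$ | $[\frac52,6)$ | $[\frac{11}5,\infty)$ | $[\frac{11}5,\infty)$ |
| $4$ | $[3,4)$ | $[\frac73,\infty)$ | $[\frac73,\infty)$ |
| $5,6,7$ | none | $[\frac d2,\infty)$ | $[p_c,\infty)$ |
| $\ge8$ | none | $[\frac d2,\infty)$ | $(\frac d2-1,\infty)$ |

We do not settle the case $d\ge8$, $p_c\le p\le\frac d2-1$, or the case of general $H^1$ data with $p<\frac d2$.

The remainder of this section fixes the setting.

### 1.1. Function spaces

Let $\mathcal V$ be the space of real, divergence free, mean zero trigonometric polynomials $\mathbb T^d\to\mathbb R^d$. Its completion in the norm $\|v\|_{q,\alpha}=\|(1-\Delta)^{\alpha/2}v\|_q$ is denoted by $V_{q,\alpha}$. We write $\langle\cdot,\cdot\rangle$ for the $L_2$ pairing, and $H^s$, $W^{1,q}$ for the usual Sobolev spaces. By the Poincaré and Korn inequalities,
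$$\|v\|_{q,1}\asymp\|\nabla v\|_q\asymp\|e(v)\|_q,\qquad 1<q<\infty .$$
We use the quantities
$$F(v)=(1+|e(v)|^2)^{(p-2)/4}e(v),$$
$$\Phi(v)=\frac{2\nu}p\int_{\mathbb T^d}(1+|e(v)|^2)^{p/2},\qquad \mathcal J(v)=1+\|F(v)\|_{H^1}^2\in[1,\infty].$$
Thus $\Phi(v)\asymp1+\|F(v)\|_2^2\asymp1+\|v\|_{p,1}^p$.

Positive constants $c,C$ may depend on $d,p,\nu$, the law of $W$, and exponents and cut-off functions that are fixed once and for all. They never depend on the Galerkin indices $m,n$.

### 1.2. The noise

We work on a filtered probability space satisfying the usual conditions. The process $W$ is a $V_{2,0}$-valued Brownian motion for this filtration, with covariance $\Gamma$, and $\xi$ is $\mathcal F_0$-measurable. We assume
$$E\|\xi\|_{2,1}^2+E\|W_1\|_{2,1}^2<\infty. \tag{1.3}$$
The hypotheses of [17] imply (1.3). We do not require $\Gamma$ to commute with $\Delta$.

### 1.3. The SPDE

For $v\in V_{p,1}$, define the functional $b(v)$ by
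$$\langle\varphi,b(v)\rangle=\langle e(\varphi),\,v\otimes v-\tau(v)\rangle,\qquad\varphi\in\mathcal V.$$

**Definition 1.1.** A *weak solution* is an adapted process $X$ with paths in $L_{p,\rm loc}(\mathbb R_+\to V_{p,1})\cap L_{\infty,\rm loc}(\mathbb R_+\to V_{2,0})$ such that, almost surely,
$$\langle\varphi,X_t\rangle=\langle\varphi,\xi\rangle+\int_0^t\langle\varphi,b(X_s)\rangle\,ds+\langle\varphi,W_t\rangle\qquad\text{for all }\varphi\in\mathcal V,\ t\ge0. \tag{1.4}$$

### 1.4. The Galerkin approximation

Let $\mathcal V_n\subset\mathcal V$ consist of the polynomials with frequencies in $[-n,n]^d$, and let $\mathcal P_n$ be the orthogonal projection of $L_2$ onto $\mathcal V_n$. On $V_{q,\alpha}$, $1<q<\infty$, these projections are uniformly bounded and converge strongly to the identity [10, Theorem 3.5.7]. The Galerkin approximation is the solution of
$$X^n_t=\mathcal P_n\xi+\int_0^t\mathcal P_nb(X^n_s)\,ds+\mathcal P_nW_t. \tag{1.5}$$
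The drift is smooth and satisfies $\langle v,b(v)\rangle=-2\nu\|F(v)\|_2^2\le0$. Hence (1.5) has a unique global solution, adapted to the completed filtration of $(\xi,W)$.

## 2. The strong convergence of the Galerkin approximation and the balance relations

### 2.1. Almost sure convergence at the optimal rate

**Theorem 2.1.** *Let $d\ge2$. Assume (1.2), (1.3) and one of the following conditions:*

- **(A)** $p\ge\frac d2$;
- **(B)** $\frac d2-1<p<\frac d2$, $\ \xi\in V_{2p-2,2}$ *a.s., and* $E\|W_1\|_{p,1}^2<\infty$.

*Then there is a weak solution $X$, adapted to the completed filtration of $(\xi,W)$, with paths in $C(\mathbb R_+\to V_{2,1})\cap L_{2,\rm loc}(\mathbb R_+\to V_{2,2})$, such that the following hold for every $T<\infty$.*

(a) *Almost surely,*
$$\lim_{n\to\infty}n^2\Big(\sup_{t\le T}\|X_t-X^n_t\|_2^2+\int_0^T\|F(X_t)-F(X^n_t)\|_2^2\,dt\Big)=0.$$

(b) *Almost surely,*
$$\lim_{n\to\infty}\Big(\sup_{t\le T}\|X_t-X^n_t\|_{2,1}^2+\int_0^T\|X_t-X^n_t\|_{2,2}^2\,dt\Big)=0.$$

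(c) *We have*
$$\lim_{n\to\infty}E\Big[\sup_{t\le T}\|X_t-X^n_t\|_2^2+\int_0^T\|X_t-X^n_t\|_{p,1}^p\,dt\Big]=0.$$

The distance in (a) controls the usual norms, because by (3.1) below
$$\|u-v\|_{2,1}^2+\|u-v\|_{p,1}^p\le C\|F(u)-F(v)\|_2^2. \tag{2.1}$$

Here is the idea of the proof. As in [17], we construct $X$ by a Cauchy argument based on Gronwall's lemma. To get the sharp rate from $X^n-\mathcal P_nX$, one would need to bound $\mathcal P_n$ in $L_2$ with the weight $(1+|e(X)|)^{p-2}$, and we have no such bound. We therefore compare $X^n$ with $\mathcal R_nX$, where $\mathcal R_n$ is a smooth Fourier cut-off. The consistency error is then controlled pointwise by increments of $F(X)$ and $X$, and it is $o(n^{-2})$.

The difference $X^n-\mathcal R_nX$ is forced only at frequencies of order $n$. Its martingale term is therefore small enough for the Borel–Cantelli lemma, which gives (a). The difference also belongs to $\mathcal V_n$, so Bernstein's inequality converts the rate $o(1/n)$ into (b).

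**Remarks.** (1) Under (A), the rate in (a) is optimal. Let $\varepsilon_n>0$ tend to zero. The operators $n\varepsilon_n^{-1}(1-\mathcal P_n):V_{2,1}\to V_{2,0}$ have unbounded norms. By the uniform boundedness principle, some nonrandom $\xi\in V_{2,1}$ satisfies $\limsup n\varepsilon_n^{-1}\|X_0-X_0^n\|_2=\infty$. Likewise, $V_{2,1}$ in (b) cannot be replaced by $V_{2,\alpha}$ with $\alpha>1$, since $\xi$ need not belong to that space.

(2) Condition (A) follows from (1.2) when $d\le4$. The condition on $W$ in (B) follows from (1.3) when $\Gamma$ is diagonal in the trigonometric basis, which is the form used in [17]. Indeed, $(1-\Delta)^{1/2}W_1(x)$ is then Gaussian with variance bounded in $x$.

(3) Measuring errors through $F$ comes from finite element theory [1], and the shifted Young functions of Section 3.1 come from [8]. In [2], decay of the finite element $L_2$-projection is used to obtain weighted estimates. The Dirichlet kernel lacks such decay, and $\mathcal R_n$ is our substitute. For the convective term we use the commutator identity of [7].

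**Corollary 2.2.** *Under the assumptions of Theorem 2.1, every weak solution with the same $\xi$ and $W$ is indistinguishable from $X$.*

Under (A), the corollary follows by the method of [13, 14], and we claim no new idea there. That method uses the bound in $L_p([0,T]\to V_{p^*,1})$, where
$$p^*=\frac{pd}{d-2}\qquad(d\ge3).$$
This bound gives the integrability needed for Gronwall's lemma only when $p\ge\frac d2$. Case (B) needs Proposition 2.4 below.

### 2.2. The energy equality and the enstrophy balance

Put
$$\mathcal D(v)=\sum_{j=1}^d\langle\partial_j\tau(v),\partial_je(v)\rangle,\qquad \mathcal T(v)=\sum_{j=1}^d\langle\partial_jv,e(v)\partial_jv\rangle .$$

**Theorem 2.3.** *Under the assumptions of Theorem 2.1, almost surely for all $t\ge0$,*
$$\|X_t\|_2^2+2\int_0^t\langle e(X_s),\tau(X_s)\rangle ds=\|\xi\|_2^2+t\operatorname{tr}\Gamma+2\int_0^t\langle X_s,dW_s\rangle, \tag{2.2}$$
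$$\|\nabla X_t\|_2^2+2\int_0^t(\mathcal D+\mathcal T)(X_s)\,ds=\|\nabla\xi\|_2^2+tE\|\nabla W_1\|_2^2+2\int_0^t\langle\nabla X_s,d\nabla W_s\rangle. \tag{2.3}$$
*The stochastic integral is a martingale in (2.2) and a local martingale in (2.3).*

The equality (2.2) is an instance of the variational Itô formula [12, Section 4.2]. In [17, Proposition 2.4], (2.3) is obtained for $d=p=2$ with $H^2$ data and noise.

### 2.3. A bound below the exponent $d/2$

**Proposition 2.4.** *Assume (1.2), (1.3) and (B). For every $q\in(1,p^*)$ and $T<\infty$, the random variables $\sup_{t\le T}\|X^n_t\|_{q,1}$, $n\ge1$, are tight.*

Note that $p^*>\frac d2$ is equivalent to $p>\frac d2-1$. The proposition is proved in Section 5, using only Sections 3.1 and 3.2.

## 3. Proof of Theorem 2.1

### 3.1. Elementary inequalities

For a symmetric matrix $A$ and $s\ge0$, let
$$S(A)=2\nu(1+|A|^2)^{(p-2)/2}A,\qquad G(A)=(1+|A|^2)^{(p-2)/4}A,$$
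$$\phi_A(s)=(1+|A|)^{p-2}s^2+s^p,\qquad\phi_A^*(s)=\sup_{t\ge0}\,(st-\phi_A(t)).$$
For $\beta\ge0$, the derivative of $A\mapsto(1+|A|^2)^{\beta/2}A$ is symmetric, with eigenvalues comparable to $(1+|A|)^\beta$. Integrating along the segment from $A$ to $B$ gives
$$(S(A)-S(B)):(A-B)\asymp|S(A)-S(B)|\,|A-B|\asymp|G(A)-G(B)|^2\asymp\phi_A(|A-B|). \tag{3.1}$$

The functions $\phi_A$ and $\phi_A^*$ are convex and increasing. For $\lambda\ge1$,
$$\lambda^2\phi_A(s)\le\phi_A(\lambda s)\le\lambda^p\phi_A(s),\qquad\phi_A^*(\lambda s)\le\lambda^2\phi_A^*(s),\qquad\phi_A^*(s)\le s^2. \tag{3.2}$$
Since $\phi_A(t)/t$ increases, we have $\phi_A^*(\phi_A(t)/t)\le\phi_A(t)$. Therefore
$$\phi_A^*(|S(A)-S(B)|)\le C\phi_A(|A-B|). \tag{3.3}$$
Young's inequality and (3.2) give, uniformly in $A$,
$$st\le\varepsilon\phi_A(t)+C_\varepsilon\phi_A^*(s),\qquad st\le\varepsilon\phi_A^*(s)+C_\varepsilon\phi_A(t). \tag{3.4}$$

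Suppose that $\mathcal J(v)<\infty$. The map $G^{-1}$ is Lipschitz, and $|\nabla\tau(v)|\le C(1+|e(v)|)^{(p-2)/2}|\nabla F(v)|$. With $p'=p/(p-1)$, it follows that
$$\|v\|_{2,2}\le C\|\nabla F(v)\|_2,\qquad\tau(v)\in W^{1,p'},\qquad\mathcal D(v)\asymp\|\nabla F(v)\|_2^2. \tag{3.5}$$
For $1<q<\infty$, put $\theta(q)=\frac d2(1-\frac pq)^+$. Since $|e(v)|^{p/2}\le|F(v)|$, Sobolev's inequality gives
$$\|v\|_{q,1}^p\le C\|F(v)\|_{H^{\theta(q)}}^2\le C\,\Phi(v)^{1-\theta(q)}\mathcal J(v)^{\theta(q)}\qquad\text{if }\theta(q)\le1. \tag{3.6}$$
In particular, $\|v\|_{p^*,1}^p\le C\mathcal J(v)$ when $d\ge3$.

We also need the following estimate, of a type familiar from [14, 15]:
$$\|\nabla v\|_3^3\le\varepsilon\mathcal J(v)+C_\varepsilon\Phi(v)\|\nabla v\|_2^2. \tag{3.7}$$
For $d=2$ it follows from $\|\nabla v\|_3^3\le C\|\nabla v\|_2^2\|v\|_{2,2}$. For $d\ge3$, put $a=\frac2{d+2}$. Then $2a+p_c=3$ and $2a+(1-a)\frac{d-2}d=1$. Hölder's inequality and $p\ge p_c$ give
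$$\|\nabla v\|_3^3\le\big(\|\nabla v\|_2^2\|\nabla v\|_{p_c}^{p_c}\big)^a\|\nabla v\|_{p_cd/(d-2)}^{p_c(1-a)}\le C\big(\|\nabla v\|_2^2\Phi(v)\big)^a\mathcal J(v)^{1-a},$$
and (3.7) follows by Young's inequality.

### 3.2. The bounds by Gronwall's lemma

The next lemma combines Gronwall's lemma with the exponential martingale inequality in a standard way.

**Lemma 3.1.** *Let $Y\ge0$ be an Itô process, and let $H,g,f\ge0$ be progressively measurable and locally integrable. Suppose that*
$$dY+H\,dt\le(gY+f)\,dt+dM,\qquad d\langle M\rangle\le\sigma H\,dt,$$
*where $M$ is the local martingale part of $Y$ and $\sigma>0$ is a constant. Then there is a random variable $\eta\ge0$, with $P(\eta>x)\le e^{-x/\sigma}$, such that for all $T$*
$$\sup_{t\le T}Y_t+\int_0^TH\,dt\le3\exp\Big(\int_0^Tg\,dt\Big)\Big(Y_0+\int_0^Tf\,dt+\eta\Big).$$

*Proof.* Let $\Lambda_t=\exp(-\int_0^tg)$ and $N=\int\Lambda\,dM$. Since $\langle N\rangle_t\le\sigma\int_0^t\Lambda H$, we have
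$$\Lambda_tY_t+\frac12\int_0^t\Lambda H\le Y_0+\int_0^tf+N_t-\frac{\langle N\rangle_t}{2\sigma}.$$
Take $\eta=\sup_{t\ge0}(N_t-\langle N\rangle_t/(2\sigma))$. Its tail bound is the maximal inequality for the supermartingale $\exp(N/\sigma-\langle N\rangle/(2\sigma^2))$. ∎

**Lemma 3.2.** *Assume (1.2) and (1.3). Then the random variables*
$$\sup_{t\le T}\|X^n_t\|_2^2+\int_0^T\Phi(X^n_t)\,dt,\qquad n\ge1, \tag{3.8}$$
*are uniformly integrable, and the random variables*
$$\sup_{t\le T}\|X^n_t\|_{2,1}^2+\int_0^T\mathcal J(X^n_t)\,dt,\qquad n\ge1, \tag{3.9}$$
*are tight.*

*Proof.* Itô's formula gives
$$d\|X^n\|_2^2+c\,\Phi(X^n)\,dt\le C\,dt+2\langle X^n,dW\rangle .$$
The quadratic variation has density at most $C\|X^n\|_2^2\le C\Phi(X^n)$. By Lemma 3.1, (3.8) is at most $C(\|\xi\|_2^2+T+\eta_n)$, where $P(\eta_n>x)\le e^{-cx}$. This proves the first assertion.

Next, $\langle-\Delta v,b(v)\rangle=-\mathcal D(v)-\mathcal T(v)$ for $v\in\mathcal V$. Put $Y=1+\|\nabla X^n\|_2^2$. Itô's formula, (3.5) and (3.7) give
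$$dY+c\,\mathcal J(X^n)\,dt\le C\,\Phi(X^n)Y\,dt-2\langle\Delta X^n,dW\rangle .$$
The quadratic variation has density at most $C\|\Delta X^n\|_2^2\le C\mathcal J(X^n)$. Lemma 3.1 and the first assertion now give the second. ∎

### 3.3. The quantities that control the error

Let $r=\frac{4d}{d+2}$. We fix an exponent $q>\frac d2$ as follows:

- $q=2$ if $d=2$;
- $q=p^*$ if $d\ge3$ and (A) holds;
- $q$ is any number in $(\max\{\frac d2,r\},p^*)$ if (B) holds.

The last interval is nonempty by (5.1) below. Put $g(v)=\|v\|_{q,1}^{2q/(2q-d)}$. For $z\in V_{2,1}$, the Hölder, Gagliardo–Nirenberg and Young inequalities give
$$|\langle z,e(v)z\rangle|\le C\|v\|_{q,1}\|z\|_2^{2-d/q}\|\nabla z\|_2^{d/q}\le\varepsilon\|\nabla z\|_2^2+C_\varepsilon g(v)\|z\|_2^2. \tag{3.10}$$
For a path $U$, set
$$\mathcal K_T(U)=\sup_{t\le T}\|U_t\|_{2,1}^2+\int_0^T\big(\mathcal J(U_t)+g(U_t)+\|U_t\|_{r,1}^4\big)\,dt .$$

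**Lemma 3.3.** *Under the assumptions of Theorem 2.1, the random variables $\mathcal K_T(X^n)$, $n\ge1$, are tight.*

*Proof.* If $d=2$, then $q=r=2$ and (3.9) suffices. Under (B), use (3.9) and Proposition 2.4.

Suppose that $d\ge3$ and (A) holds. Then $\frac{2q}{2q-d}=\frac{2p}{2p-d+2}\le p$, so $g\le C\mathcal J$ by (3.6). Also $p\ge\frac d2\ge4-\frac8d$, which implies $p^*\ge4$. Hence
$$\|\nabla v\|_r^4\le\|\nabla v\|_2^{8/d}\|\nabla v\|_4^{4-8/d}\le C\|\nabla v\|_2^{8/d}\mathcal J(v),$$
and (3.9) again suffices. ∎

### 3.4. Comparison with a smooth cut-off

Fix an even function $\chi\in C_c^\infty((-1,1)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^d$. Let $\mathcal R_n$ be the Fourier multiplier with symbol $\chi(\cdot/n)$. There is a real Schwartz function $k$, with $\int k=1$, such that
$$\mathcal R_nf-f=\int_{\mathbb R^d}k(h)\,\delta_{h/n}f\,dh,\qquad\delta_hf=f(\cdot+h)-f. \tag{3.11}$$
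For $f\in W^{1,s}$, $1\le s<\infty$, we have
$$n\|(1-\mathcal R_n)f\|_s\le C\|\nabla f\|_s,\qquad n\|(1-\mathcal R_n)f\|_s\to0. \tag{3.12}$$
The bound follows from (3.11). The limit follows from the bound by density of the trigonometric polynomials.

Define the consistency error
$$\rho_n(v)=\int_{\mathbb T^d}\Big[\phi_{e(v)}\big(|(1-\mathcal R_n)e(v)|\big)+\phi^*_{e(v)}\big(|(1-\mathcal R_n)\tau(v)|\big)\Big]+\big\|\mathcal R_n(v\otimes v)-\mathcal R_nv\otimes\mathcal R_nv\big\|_2^2 .$$

**Lemma 3.4.** *If $\mathcal J(v)+\|v\|_{r,1}<\infty$, then*
$$n^2\rho_n(v)\le C\big(\mathcal J(v)+\|v\|_{r,1}^4\big)\qquad\text{and}\qquad n^2\rho_n(v)\to0.$$

*Proof.* Let $I_n(x)$ be the expression in square brackets. At each $x$, use (3.11) and apply Jensen's inequality to the probability measure $|k(h)|\,dh/\|k\|_1$. By (3.1)–(3.3),
$$n^2I_n\le C\int|k(h)|\,|n\,\delta_{h/n}F(v)|^2\,dh .$$
The integral of the right side over $\mathbb T^d$ is at most $C\|\nabla F(v)\|_2^2$. Moreover, the right side converges in $L_1(\mathbb T^d)$ to $C\int|k(h)||(h\cdot\nabla)F(v)|^2dh$. Thus the functions $n^2I_n$ are uniformly integrable.

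On the other hand, (3.2) gives
$$n^2I_n\le\phi_{e(v)}\big(n|(1-\mathcal R_n)e(v)|\big)+n^2|(1-\mathcal R_n)\tau(v)|^2 .$$
This tends to zero in measure, by (3.5) and (3.12). Hence $n^2\int I_n\to0$.

For the remaining term, we use the identity of [7]:
$$\mathcal R_n(v\otimes v)-\mathcal R_nv\otimes\mathcal R_nv=\int k(h)\,\delta_{h/n}v\otimes\delta_{h/n}v\,dh-(\mathcal R_nv-v)\otimes(\mathcal R_nv-v).$$
The squared $L_2$ norm of this expression is at most $C\int|k(h)|\|\delta_{h/n}v\|_4^4\,dh$. Since $\frac14=\frac1r-\frac1{2d}$, the Gagliardo–Nirenberg inequality gives
$$n^2\|\delta_{h/n}v\|_4^4\le Cn^2\|\delta_{h/n}v\|_r^2\|\delta_{h/n}\nabla v\|_r^2\le C|h|^2\|\nabla v\|_r^2\|\delta_{h/n}\nabla v\|_r^2 .$$
The last factor is at most $4\|\nabla v\|_r^2$, and it tends to zero for each $h$. Dominated convergence finishes the proof. ∎

**Lemma 3.5.** *Let $u\in\mathcal V_n$, $v\in V_{p,1}$ and $z=u-\mathcal R_nv$. If $g(v)$ and $\rho_n(v)$ are finite, then*
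$$\langle z,b(u)\rangle-\langle\mathcal R_nz,b(v)\rangle\le-c\big(\|F(u)-F(v)\|_2^2+\|\nabla z\|_2^2\big)+Cg(v)\|z\|_2^2+C\rho_n(v).$$

*Proof.* The left side equals
$$-\langle e(z),\tau(u)-\mathcal R_n\tau(v)\rangle+\langle e(z),u\otimes u-\mathcal R_n(v\otimes v)\rangle. \tag{3.13}$$
Write
$$e(z)=\big(e(u)-e(v)\big)+(1-\mathcal R_n)e(v),$$
$$\tau(u)-\mathcal R_n\tau(v)=\big(\tau(u)-\tau(v)\big)+(1-\mathcal R_n)\tau(v),$$
and expand the product. Apply (3.1) to the leading term, and (3.3), (3.4) to the other three, always with $A=e(v)(x)$. This gives
$$\langle e(z),\tau(u)-\mathcal R_n\tau(v)\rangle\ge c\|F(u)-F(v)\|_2^2-C\rho_n(v).$$
Since $\phi_A(s)\ge s^2$, the same decomposition also gives
$$\|\nabla z\|_2^2=2\|e(z)\|_2^2\le C\|F(u)-F(v)\|_2^2+C\rho_n(v).$$

Put $y=\mathcal R_nv$. Incompressibility implies $\langle e(z),u\otimes u-y\otimes y\rangle=-\langle z,e(y)z\rangle$. Hence the second term of (3.13) is at most
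$$|\langle z,e(y)z\rangle|+\|\nabla z\|_2\,\rho_n(v)^{1/2}.$$
Since $g(y)\le Cg(v)$, we conclude by (3.10) and Young's inequality. ∎

Let $\mathcal Q_n=\mathcal P_n-\mathcal R_n$ on $V_{2,0}$. Its symbol takes values in $[0,1]$ and is supported on frequencies $\ell$ with $n/2<|\ell|_\infty\le n$. By (1.3) and dominated convergence,
$$a_n:=\|\mathcal Q_n\xi\|_2^2+TE\|\mathcal Q_nW_1\|_2^2=o(n^{-2})\qquad\text{a.s.} \tag{3.14}$$

**Lemma 3.6.** *Let $U$ be either $X^m$ with $m\ge n$, or a weak solution with $\mathcal K_T(U)<\infty$ a.s. for all $T$. Put $Z=X^n-\mathcal R_nU$. Then there is a random variable $\eta\geq0$, with $P(\eta>x)\le e^{-cn^4x}$, such that*
$$\sup_{t\le T}\|Z_t\|_2^2+\int_0^T\big(\|\nabla Z_t\|_2^2+\|F(X^n_t)-F(U_t)\|_2^2\big)dt\le Ce^{C\mathcal K_T(U)}\Big(a_n+\int_0^T\rho_n(U_t)\,dt+\eta\Big).$$

*Proof.* We have $\mathcal R_n\mathcal P_m=\mathcal R_n$ on $V_{2,0}$ for $m\ge n$. In both cases, therefore, $Z$ is a $\mathcal V_n$-valued Itô process with initial value $\mathcal Q_n\xi$, and
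$$d\|Z\|_2^2=2\big(\langle Z,b(X^n)\rangle-\langle\mathcal R_nZ,b(U)\rangle\big)dt+E\|\mathcal Q_nW_1\|_2^2\,dt+2\langle\mathcal Q_nZ,dW\rangle .$$
For nonrandom $z\in\mathcal V_n$,
$$\langle\mathcal Q_nz,\Gamma\mathcal Q_nz\rangle=E\langle\mathcal Q_nz,W_1\rangle^2\le\|\mathcal Q_nz\|_{2,-1}^2\,E\|W_1\|_{2,1}^2\le Cn^{-4}\|\nabla z\|_2^2 .$$
Now apply Lemma 3.5, and then Lemma 3.1 with $\sigma=Cn^{-4}$. ∎

### 3.5. Proofs of (a), (b) and (c)

*Construction of $X$.* Apply Lemma 3.6 with $U=X^m$. By (3.12),
$$\|X^n_t-X^m_t\|_2\le\|Z_t\|_2+Cn^{-1}\|X^m_t\|_{2,1}.$$
Lemmas 3.3 and 3.4, together with (3.14), show that the family
$$n^2\Big(\sup_{t\le T}\|X^n_t-X^m_t\|_2^2+\int_0^T\|F(X^n_t)-F(X^m_t)\|_2^2\,dt\Big),\qquad m\ge n\ge1,$$
is tight. By (2.1), the sequence $X^n$ is Cauchy in probability in
$$C([0,T]\to V_{2,0})\cap L_p([0,T]\to V_{p,1})$$
for every $T$. Let $X$ be its limit, which is adapted to the completed filtration of $(\xi,W)$. The map $v\mapsto v\otimes v-\tau(v)$ is continuous from this space to $L_1([0,T]\times\mathbb T^d)$. Hence $X$ satisfies (1.4).

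Choose a subsequence $n_j$ along which, almost surely, the convergence is locally uniform in $V_{2,0}$ and holds in $V_{p,1}$ for almost every $t$. Lower semicontinuity and Fatou's lemma give $\mathcal K_T(X)\le\liminf_j\mathcal K_T(X^{n_j})$. Therefore
$$P(\mathcal K_T(X)>L)\le\sup_nP(\mathcal K_T(X^n)>L),$$
and Lemma 3.3 yields
$$\mathcal K_T(X)<\infty\qquad\text{a.s.} \tag{3.15}$$
In particular, $X\in L_{2,\rm loc}(\mathbb R_+\to V_{2,2})$. Lemma 4.1 below, whose proof does not use (a)–(c), gives $X\in C(\mathbb R_+\to V_{2,1})$.

*Proofs of (a) and (b).* Apply Lemma 3.6 with $U=X$, and write $Z^n,\eta_n$ for $Z,\eta$. Since $P(\eta_n>n^{-3})\le e^{-cn}$, the Borel–Cantelli lemma gives $n^2\eta_n\to0$ a.s. By Lemma 3.4, (3.15) and dominated convergence, $n^2\int_0^T\rho_n(X_t)\,dt\to0$ a.s. Together with (3.14), this proves
$$n^2\Big(\sup_{t\le T}\|Z^n_t\|_2^2+\int_0^T\big(\|\nabla Z^n_t\|_2^2+\|F(X^n_t)-F(X_t)\|_2^2\big)dt\Big)\to0\qquad\text{a.s.} \tag{3.16}$$
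Since $Z^n_t\in\mathcal V_n$, it follows that
$$\sup_{t\le T}\|Z^n_t\|_{2,1}^2+\int_0^T\|Z^n_t\|_{2,2}^2\,dt\to0\qquad\text{a.s.} \tag{3.17}$$

The operators $\mathcal R_n$ converge strongly to the identity on $V_{2,1}$ and $V_{2,2}$, and the set $\{X_t:t\le T\}$ is compact in $V_{2,1}$. Hence
$$\sup_{t\le T}\|(1-\mathcal R_n)X_t\|_{2,1}^2+\int_0^T\|(1-\mathcal R_n)X_t\|_{2,2}^2\,dt\to0\qquad\text{a.s.} \tag{3.18}$$
Now (3.17) and (3.18) prove (b). By Fourier support, $n\|(1-\mathcal R_n)v\|_2\le C\|(1-\mathcal R_n)v\|_{2,1}$. Thus (3.16) and (3.18) prove (a).

*Proof of (c).* The random variables in (c) tend to zero almost surely, by (a) and (2.1). They are uniformly integrable, by the first assertion of Lemma 3.2 and Fatou's lemma for $X$. ∎

### 3.6. Proof of Corollary 2.2

The parabolic Sobolev inequality embeds $L_\infty([0,T]\to V_{2,0})\cap L_p([0,T]\to V_{p,1})$ into $L_{p(d+2)/d}([0,T]\times\mathbb T^d)$. Condition (1.2) is equivalent to $p(d+2)/d\ge2p'$. Hence every weak solution $\widetilde X$ satisfies $b(\widetilde X)\in L_{p'}([0,T]\to V_{p,1}^*)$.

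The difference $w=\widetilde X-X$ has no noise term, so the Lions–Magenes chain rule applies to each path. Since $V_{p,1}\subset L_{2p'}$, the convective identity used in Lemma 3.5 extends to $V_{p,1}$ by density. By (3.1) and (3.10),
$$\frac12\|w_t\|_2^2\le-\int_0^t\big(c\|\nabla w_s\|_2^2+\langle w_s,e(X_s)w_s\rangle\big)ds\le C\int_0^tg(X_s)\|w_s\|_2^2\,ds .$$
Gronwall's lemma and (3.15) give $w=0$. ∎

## 4. Proof of Theorem 2.3

**Lemma 4.1.** *Let $X$ be a weak solution with continuous paths in $V_{2,0}$ that satisfies (3.15) for all $T$. Then (2.2) and (2.3) hold, and $X$ has continuous paths in $V_{2,1}$.*

*Proof.* Let $D$ be either the identity or a difference quotient $h^{-1}\delta_{h\mathbf e_j}$. Apply the finite-dimensional Itô formula to $\|\mathcal P_mDX_t\|_2^2$. As noted in Section 3.6, $X\otimes X-\tau(X)$ belongs to $L_{p'}([0,T]\times\mathbb T^d)$. Also $\mathcal P_m\to1$ strongly on $V_{p,1}$. We may therefore let $m\to\infty$, and obtain
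$$\begin{aligned}\|DX_t\|_2^2={}&\|D\xi\|_2^2+2\int_0^t\langle e(DX),D(X\otimes X)-D\tau(X)\rangle\,ds\\&+tE\|DW_1\|_2^2+2\int_0^t\langle DX,d(DW)\rangle .\end{aligned} \tag{4.1}$$
For $D=1$ the convective term vanishes, and this is (2.2).

Now let $D=h^{-1}\delta_{h\mathbf e_j}$ and $h\to0$. We examine the terms of (4.1) in turn.

By (3.7) and (3.15), $\nabla X\in L_3([0,T]\times\mathbb T^d)$. Hence $DX\to\partial_jX$ in this space. Incompressibility then gives
$$\langle e(DX),D(X\otimes X)\rangle=-\langle DX,e(X)DX\rangle\to-\langle\partial_jX,e(X)\partial_jX\rangle\qquad\text{in }L_1([0,T]).$$

By (3.5), $De(X):D\tau(X)$ converges in measure to $\partial_je(X):\partial_j\tau(X)$. By (3.1), it is dominated by $C|DF(X)|^2$, which converges in $L_1([0,T]\times\mathbb T^d)$. So the viscous term also converges in $L_1$.

For nonrandom $v\in V_{2,1}$, the quantity
$$E\big|\langle Dv,DW_1\rangle-\langle\partial_jv,\partial_jW_1\rangle\big|^2$$
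tends to zero and is at most $C\|v\|_{2,1}^2$. Hence the difference between the stochastic integral in (4.1) and $\int\langle\partial_jX,d\partial_jW\rangle$ has quadratic variation tending to zero. Along a subsequence, this difference tends to zero locally uniformly, almost surely.

Finally, $\|DX_t\|_2\to\|\partial_jX_t\|_2$ for every $t$, because $X_t\in V_{2,1}$ for every $t$. Likewise $E\|DW_1\|_2^2\to E\|\partial_jW_1\|_2^2$. Summing over $j$ proves (2.3), simultaneously for all $t$.

In particular, $t\mapsto\|\nabla X_t\|_2$ is continuous. The path is also weakly continuous in $V_{2,1}$, being locally bounded there and continuous in $V_{2,0}$. It is therefore strongly continuous in $V_{2,1}$. ∎

The lemma applies to the process constructed in Section 3.5. Since $E\sup_{t\le T}\|X_t\|_2^2<\infty$, the stochastic integral in (2.2) is a martingale. This proves Theorem 2.3.

## 5. Proof of Proposition 2.4

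### 5.1. The strategy

Define $A=A_n:\mathcal V_n\to\mathcal V_n$ by $\langle Av,\varphi\rangle=\langle\tau(v),e(\varphi)\rangle$ for $\varphi\in\mathcal V_n$. This is the gradient of the convex function $\Phi$ on $\mathcal V_n$. Equation (1.5) becomes
$$dX^n=(f^n-AX^n)\,dt+d\mathcal P_nW,\qquad f^n=-\mathcal P_n\big((X^n\cdot\nabla)X^n\big).$$
We compare each path, on short time intervals, with the unforced gradient flow. An iteration of Campanato type then bounds $F(X^n_t)$ in $H^s$, $s<1$, uniformly in $t$, by a power of $\sup_t\|f^n_t\|_2$. That power is small enough for the estimate to close.

Itô's formula for the potential $\Phi$ is a standard tool for stochastic gradient flows [9]. Time regularity of $F$ for equations without convection is studied in [16].

We first record the exponents. Conditions (1.2) and (B) force $d\ge5$ and
$$p>\frac{4d}{d+4},\qquad\text{hence }p^*>r. \tag{5.1}$$
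Indeed, for $d=5,6,7$ the values of $p_c$ are $\frac{17}7,\frac52,\frac{23}9$, which exceed $\frac{20}9,\frac{12}5,\frac{28}{11}$, respectively. For $d\ge8$ we have $\frac d2-1\ge\frac{4d}{d+4}$. The second inequality follows from $\frac{4d}{d+4}>\frac{4(d-2)}{d+2}$.

Put $\theta=\theta(r)$ and
$$\kappa=\frac{4\theta}p=\Big(\frac{2d}p-\frac{d+2}2\Big)^+ .$$
By (5.1), $\kappa<1$. Also $\theta\le\kappa$, since $\theta>0$ implies $p<r<4$. The embedding $V_{r,1}\subset L_{4d/(d-2)}$ and (3.6) give
$$\|(v\cdot\nabla)v\|_2\le C\|v\|_{r,1}^2\le C\|F(v)\|_{H^\theta}^{4/p}. \tag{5.2}$$

**Lemma 5.1.** *The random variables $\sup_{t\le T}\Phi(X^n_t)$, $n\ge1$, are tight.*

*Proof.* By (5.2), (3.6), $p\ge2$ and $c\le\Phi\le C\mathcal J$,
$$\|f^n\|_2^2\le C\,\Phi(X^n)^{4/p-\kappa}\mathcal J(X^n)^\kappa\le C\,\Phi(X^n)\mathcal J(X^n).$$
Hölder's inequality gives $\Phi''(v)(\varphi,\varphi)\le C\Phi(v)\|\varphi\|_{p,1}^2$, and (B) gives $\sup_nE\|\mathcal P_nW_1\|_{p,1}^2<\infty$. Itô's formula therefore yields
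$$d\Phi(X^n)+\tfrac12\|AX^n\|_2^2\,dt\le C\mathcal J(X^n)\Phi(X^n)\,dt+\langle AX^n,dW\rangle .$$
The quadratic variation has density at most $C\|AX^n\|_2^2$, and $\Phi(X^n_0)\le C(1+\|\xi\|_{p,1}^p)$. Apply Lemmas 3.1 and 3.2. ∎

### 5.2. A deterministic estimate

The first two assertions of the next lemma are standard properties of convex gradient flows (cf. [5]). We include the proof.

**Lemma 5.2.** *Let $\dot x=-Ax$ in $\mathcal V_n$. For $t_0<t$,*
$$\|Ax_t\|_2^2+c\int_{t_0}^t\|\partial_\sigma F(x_\sigma)\|_2^2\,d\sigma\le\|Ax_{t_0}\|_2^2, \tag{5.3}$$
$$(t-t_0)\|Ax_t\|_2\le\|x_t-x_{t_0}\|_2. \tag{5.4}$$
*Moreover, for all $v\in\mathcal V_n$,*
$$\|\nabla F(v)\|_2\le C\|Av\|_2. \tag{5.5}$$

*Proof.* We have $\frac12\frac d{dt}\|Ax\|_2^2=-\Phi''(x)(\dot x,\dot x)\le-c\|\partial_tF(x)\|_2^2$, which gives (5.3).

For $\sigma\le t$, convexity and (5.3) give
$$\frac12\frac d{d\sigma}\|x_\sigma-x_t\|_2^2=\langle Ax_\sigma,x_t-x_\sigma\rangle\le\Phi(x_t)-\Phi(x_\sigma)=-\int_\sigma^t\|Ax\|_2^2\le-(t-\sigma)\|Ax_t\|_2^2 .$$
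Integrating over $[t_0,t]$ proves (5.4).

Finally, (3.5) gives
$$c\|\nabla F(v)\|_2^2\le\mathcal D(v)=\langle Av,-\Delta v\rangle\le C\|Av\|_2\|\nabla F(v)\|_2,$$
which proves (5.5). ∎

**Lemma 5.3.** *Let $0\le s<\gamma<1$ and $L,N\ge1$. Let $u,w,f:[0,T]\to\mathcal V_n$ be continuous, with $w_0=0$ and*
$$u_t=u_0+\int_0^t(f_\sigma-Au_\sigma)\,d\sigma+w_t .$$
*Suppose that, for all $t,t'\in[0,T]$,*
$$\Phi(u_t)\le L,\qquad\|w_t-w_{t'}\|_{p,1}\le L|t-t'|^{\gamma/2},\qquad\|Au_0\|_2\le N,\qquad\|f_t\|_2\le N.$$
*Then*
$$\sup_{t\le T}\|F(u_t)\|_{H^s}\le CN^{s/\gamma},$$
*where $C$ depends only on $d,p,\nu,s,\gamma,L$.*

*Proof.* The case $s=0$ is immediate, so let $s>0$. For $t<0$, set $u_t=u_0$, $w_t=0$ and $f_t=Au_0$. The bounds remain valid, and $y=u-w$ satisfies $\dot y=f-Au$ almost everywhere on $(-\infty,T]$. Put $\beta=\frac{1+\gamma}2<1$.

*Step 1: comparison with the gradient flow.* Fix $t\le T$ and $\delta\in(0,1]$, and put $t_0=t-2\delta$. Let $x$ solve $\dot x=-Ax$ on $[t_0,t]$ with $x_{t_0}=u_{t_0}$. Set
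$$\zeta_\sigma=y_\sigma+w_{t_0}-x_\sigma=u_\sigma-x_\sigma-(w_\sigma-w_{t_0}).$$
Then $\zeta_{t_0}=0$. By (3.1), (3.3) and (3.4),
$$\begin{aligned}\frac12\frac d{d\sigma}\|\zeta\|_2^2&=\langle f,\zeta\rangle-\langle\tau(u)-\tau(x),\,e(u)-e(x)-e(w_\sigma-w_{t_0})\rangle\\&\le N\|\zeta\|_2-c\|F(u)-F(x)\|_2^2+C\int_{\mathbb T^d}\phi_{e(u)}\big(|e(w_\sigma-w_{t_0})|\big).\end{aligned}$$
By Hölder's inequality, the last integral is at most $C\delta^\gamma$. Integrate in $\sigma$, and absorb the term $N\delta\sup\|\zeta\|_2$ by Young's inequality. We obtain
$$\sup_{[t_0,t]}\|\zeta\|_2^2+\int_{t_0}^t\|F(u_\sigma)-F(x_\sigma)\|_2^2\,d\sigma\le CN^2\delta^{2\beta}. \tag{5.6}$$

*Step 2: the speed of the gradient flow.* Let
$$\omega(\delta)=\sup\{\|y_t-y_{t'}\|_2:\ t-\delta\le t'\le t\le T\}.$$
The hypotheses give $\omega(1)\le C$. For $\sigma\in[t-\delta,t]$, (5.3), (5.4) and (5.6) yield
$$\|Ax_\sigma\|_2\le\frac{\|x_{t-\delta}-x_{t_0}\|_2}\delta\le\frac{\omega(\delta)+CN\delta^\beta}\delta. \tag{5.7}$$
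Hence, for $t-\delta/2\le t'\le t$,
$$\|y_t-y_{t'}\|_2\le\|x_t-x_{t'}\|_2+2\sup_{[t_0,t]}\|\zeta\|_2\le\tfrac12\omega(\delta)+CN\delta^\beta .$$
Since $t$ is arbitrary, $\omega(\delta/2)\le\frac12\omega(\delta)+CN\delta^\beta$. As $\beta<1$, iteration gives $\omega(\delta)\le CN\delta^\beta$ for all $\delta=2^{-j}$, $j\ge0$. For these $\delta$, (5.7) becomes
$$\|Ax_\sigma\|_2\le CN\delta^{(\gamma-1)/2},\qquad\sigma\in[t-\delta,t]. \tag{5.8}$$

*Step 3: regularity at a fixed time.* Fix $t$. For dyadic $\delta$, put $F_\delta=F(x_t)$, where $x$ is the flow from Step 1. By (5.5) and (5.8),
$$\|\nabla F_\delta\|_2\le CN\delta^{(\gamma-1)/2}. \tag{5.9}$$
By (5.3), (5.8) and the Cauchy–Schwarz inequality, $\|F(x_\sigma)-F_\delta\|_2^2\le CN^2\delta^\gamma$ for $\sigma\in[t-\delta,t]$. Together with (5.6), this gives
$$\frac1\delta\int_{t-\delta}^t\|F(u_\sigma)-F_\delta\|_2^2\,d\sigma\le CN^2\delta^\gamma .$$
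Using this bound for $\delta$ and $\delta/2$ on the interval $[t-\delta/2,t]$, we get $\|F_\delta-F_{\delta/2}\|_2\le CN\delta^{\gamma/2}$. The same bound shows that $F_\delta\to F(u_t)$ in $L_2$, because $u$ is continuous in the finite-dimensional space $\mathcal V_n$. Summing the geometric series gives
$$\|F(u_t)-F_\delta\|_2\le CN\delta^{\gamma/2}. \tag{5.10}$$

Take $\delta=4^{-j}$ in (5.9) and (5.10). The part of $F(u_t)$ with frequencies $|\ell|\ge2^j$ then has $L_2$ norm at most $CN2^{-j\gamma}$. Its norm is also at most $C$, since $\Phi(u_t)\le L$. Hence
$$\|F(u_t)\|_{H^s}^2\le C+C\sum_{j\ge0}4^{js}\min\{1,N^24^{-j\gamma}\}\le CN^{2s/\gamma}.\qquad∎$$

### 5.3. End of the proof

Let $q\in(1,p^*)$, so that $\theta(q)<1$. Choose $\gamma$ with $\max\{\theta(q),\kappa\}<\gamma<1$.

The variable $W_1$ is Gaussian in $V_{p,1}$, so all moments of its norm are finite. By Kolmogorov's criterion, $W$ is $\frac\gamma2$-Hölder continuous in $V_{p,1}$. Lemma 5.1 and the uniform boundedness of $\mathcal P_n$ show that the random variables
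$$L_n=\|\xi\|_{2p-2,2}+\sup_{t\le T}\Phi(X^n_t)+\sup_{0\le t'<t\le T}\frac{\|\mathcal P_n(W_t-W_{t'})\|_{p,1}}{(t-t')^{\gamma/2}},\qquad n\ge1,$$
are tight. By Hölder's inequality,
$$\|A\mathcal P_n\xi\|_2\le C\big\|(1+|\nabla\mathcal P_n\xi|)^{p-2}\,\nabla^2\mathcal P_n\xi\big\|_2\le C(1+\|\xi\|_{2p-2,2})^{p-1}.$$

Fix $L\ge1$ and work on the event $\{L_n\le L\}$. The number
$$N=1+\|A\mathcal P_n\xi\|_2+\sup_{t\le T}\|f^n_t\|_2$$
is finite, because $X^n$ is a continuous path in $\mathcal V_n$. Apply Lemma 5.3 with $u=X^n$, $w=\mathcal P_nW$, $f=f^n$ and $s=\theta$. By (5.2),
$$N\le C_L+C\sup_{t\le T}\|F(X^n_t)\|_{H^\theta}^{4/p}\le C_L\big(1+N^{\kappa/\gamma}\big).$$
Since $\kappa<\gamma$, $N$ is bounded by a constant that depends on $L$ but not on $n$.

Apply Lemma 5.3 once more, now with $s=\theta(q)$. By (3.6),
$$\sup_{t\le T}\|X^n_t\|_{q,1}\le C_L'\qquad\text{on }\{L_n\le L\},$$
with $C'_L$ independent of $n$. The tightness of $L_n$ completes the proof. ∎
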